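\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{problem}{Problem}

\newcommand{\setA}{\mathscr{A}}
\newcommand{\setB}{\mathscr{B}}
\newcommand{\setG}{\mathscr{G}}
\newcommand{\R}{\mathbb{R}}

\title[Universality and non-computability of Barabanov norms]%
{Universality and non-computability of Barabanov norms for matrix sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every irreducible finite set of matrices has a Barabanov norm, and
several iteration procedures converge to such norms. It has remained
unknown how complicated these norms can be, and whether the error of
the procedures can be estimated. We prove that every norm in $\R^{k}$
is the restriction of the unique Barabanov norm of an irreducible pair
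of matrices whose size is bounded in terms of $k$. The pair can be
chosen rational exactly when the norm is computable up to a factor. We
also construct an irreducible pair of rational matrices with joint
spectral radius one that has no computable Barabanov norm, extremal
norm or Lyapunov function. So no general procedure for building these
norms admits a computable error bound. The limit products of this pair
have rank at most two, and this value is sharp. When the limit products
have rank at most one, in particular for positive matrices, extremal
norms are approximated at a power rate and satisfy an a posteriori
error estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Consider a finite set $\setA=\{A_{1},\ldots,A_{r}\}$ of real
$m\times m$ matrices. To a word $w=i_{1}\ldots i_{n}$ of length
$|w|=n$ we assign the product $A_{w}=A_{i_{n}}\cdots A_{i_{1}}$, and to
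the empty word the identity $I$. The Euclidean norms of vectors and
operators are denoted by $|\cdot|$, and the operator norm induced by
another norm $N$ by $\|\cdot\|_{N}$. The \emph{joint spectral radius}
of $\setA$ is the number \cite{RS}
\[
\rho(\setA)=\lim_{n\to\infty}\max_{|w|=n}|A_{w}|^{1/n}.
\]
By the Berger--Wang theorem \cite{BW},
\begin{equation}\label{E-BW}
\sup_{n}\max_{|w|=n}\rho(A_{w})^{1/n}=\rho(\setA)=
\inf_{n}\max_{|w|=n}|A_{w}|^{1/n},
\end{equation}
where $\rho(A)$ is the spectral radius of $A$. Hence for rational
matrices $\rho(\setA)$ can be computed with any prescribed accuracy.
Practical algorithms are given in \cite{Grip,Prot96,GP}.

Finer information on the products is carried by norms. A norm $N$ is
\emph{extremal} for $\setA$ if $\|A_{i}\|_{N}\le\rho(\setA)$ for all
$i$. The set $\setA$ is \emph{irreducible} if no subspace other than
$\{0\}$ and $\R^{m}$ is invariant under all its matrices.

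\begin{theorem}[Barabanov \cite{Bar}]\label{T-Bar}
For every irreducible set $\setA$ there is a norm $N$ such that
\begin{equation}\label{E-Bar}
\rho(\setA)N(x)=\max_{i}N(A_{i}x),\qquad x\in\R^{m}.
\end{equation}
\end{theorem}

Such an $N$ is called a \emph{Barabanov norm}. It is extremal, and it
is said to be \emph{unique} if all Barabanov norms of $\setA$ are
proportional. These norms describe the trajectories of fastest growth.
They are used, for instance, in the proof of local Lipschitz continuity
of $\rho$ on irreducible sets \cite{Wirth} and in a disproof of the
Finiteness Conjecture \cite{Koz07}.

The known proofs of Theorem~\ref{T-Bar} are nonconstructive. Kozyakin
\cite{Koz10} drew attention to how little is known about the shape of
Barabanov norms, and introduced the max-relaxation procedure, which
converges to one of them for every irreducible set; see also
\cite{Koz25}. The procedure supplies two-sided bounds for $\rho(\setA)$
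at every step. To estimate the error in the norm is the first open
problem of \cite{Koz10}.

Later progress has been made under additional hypotheses. Morris
\cite{Mor10,Mor12} found sufficient conditions for uniqueness.
Guglielmi and Zennaro \cite{GZ} obtained explicit Barabanov norms from
the invariant polytope algorithm of \cite{GP}. Protasov \cite{Prot22}
classified the Barabanov norms of the sets with finitely many so-called
dominant products. When there is one such product they are, apart from
exceptional cases, unique and piecewise linear or piecewise quadratic.
In the negative direction, the inequality $\rho(\setA)\le1$ is
undecidable \cite{BT}, and polynomial, polytopic or piecewise quadratic
Lyapunov functions of bounded complexity do not suffice to certify
stability \cite{AJ}. These facts still allow every irreducible rational
set to have a Barabanov norm that can be computed to any accuracy, as
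the number $\rho(\setA)$ can.

In this paper we show that this is not so, even for one fixed pair of
matrices whose joint spectral radius is known. We also show that the
sections of the unit balls of Barabanov norms obey no restrictions
besides convexity and symmetry. Finally, we find a sharp condition on
the rank of long products under which extremal norms are always
computable.

The paper is organized as follows. Section~\ref{S-results} contains
Main Theorem, its positive counterpart, and the consequences for the
max-relaxation procedure. Main Theorem is proved in
Section~\ref{S-proof}. Sets of limit rank one and sets of $2\times2$
matrices are treated in Section~\ref{S-rankone}.
Section~\ref{S-rem} discusses the limitations of the results and lists
open problems.

\section{Universality and computability}\label{S-results}

A function $f:\R^{m}\to\R$ is \emph{computable} if an algorithm finds
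its value at any rational point with any prescribed accuracy, and gives
a modulus of continuity of $f$ on any ball \cite{Weih}. For norms the
second requirement holds automatically. A \emph{Lyapunov function} of
$\setA$ is a continuous function $V\ge0$ such that $V(0)=0$,
$V(x)\to\infty$ as $|x|\to\infty$, and $V(A_{i}x)\le V(x)$ for all $i$
and $x$. When $\rho(\setA)=1$, each extremal norm is a Lyapunov
function.

The \emph{limit rank} of an irreducible set $\setA$ is the largest rank
of a limit point of the matrices $\rho(\setA)^{-|w|}A_{w}$ as
$|w|\to\infty$. These limit points form the limit semigroup of
\cite{Wirth}. For $k\le m$ we identify $\R^{k}$ with the span of the
first $k$ basis vectors $e_{1},\ldots,e_{k}$ of $\R^{m}$.

\begin{main}
There are integers $m(k)$, $k\ge2$, for which the following holds.
\begin{enumerate}
\item[(i)] For every norm $\nu$ in $\R^{k}$ there is an irreducible
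pair $\setA$ of real matrices of size at most $m(k)$, with
$\rho(\setA)=1$, whose Barabanov norm is unique and, after
multiplication by a constant, coincides with $\nu$ on $\R^{k}$.

\item[(ii)] The pair in \textup{(i)} can be chosen rational if and only
if $\nu$ is proportional to a computable norm.

\item[(iii)] There is an irreducible pair $\setA=\{A_{1},A_{2}\}$ of
rational matrices, of limit rank two and with
$\rho(\setA)=\rho(A_{1})=1$, that has no computable Lyapunov function.
In particular, none of its Barabanov norms and none of its extremal
norms is computable.

\item[(iv)] For no constant $\Lambda\ge1$ is there an algorithm which,
given an irreducible rational pair of size at most $m(2)$ with joint
spectral radius one, computes a norm $N'$ such that
$N\le N'\le\Lambda N$ for some extremal norm $N$.
\end{enumerate}
\end{main}

By (i), every symmetric convex body is a central section of the unique
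Barabanov ball of a pair of matrices. The size of the matrices is
bounded independently of the complexity of the body.

Rank two in (iii) cannot be lowered. Limit rank one is the \emph{rank
one property} of \cite{Mor10}. It is shown there that for irreducible
sets this property is equivalent to the inequality
\begin{equation}\label{E-gap}
\rho(\wedge^{2}\setA)<\rho(\setA)^{2},\qquad
\wedge^{2}\setA=\{\wedge^{2}A_{1},\ldots,\wedge^{2}A_{r}\},
\end{equation}
and so persists under small perturbations. Every irreducible set of
matrices with positive entries has this property: by Birkhoff's
contraction theorem, the angles between the columns of $A_{w}$ tend to
zero as $|w|\to\infty$.

For a seminorm $p$ put
\[
p_{T}(x)=\max_{|w|\le T}\rho(\setA)^{-|w|}p(A_{w}x),\qquad
p_{\infty}(x)=\sup_{T}p_{T}(x).
\]
If $\setA$ is irreducible and $p$ is a norm, then $p_{\infty}$ is an
extremal norm; this construction goes back to \cite{RS}.

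\begin{theorem}\label{T-rankone}
Let $\setA$ be an irreducible set of limit rank one. There are
constants $C>0$ and $\alpha\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(a)] If $p$ is a seminorm with $p(x)\le|x|$, then for all
$T\ge1$
\[
0\le p_{\infty}(x)-p_{T}(x)\le CT^{-\alpha}|x|.
\]

\item[(b)] If $N$ is a norm with $|x|\le N(x)\le\kappa|x|$ and
$\max_{i}\|A_{i}\|_{N}\le(1+\varepsilon)\rho(\setA)$, where
$0<\varepsilon\le1$, then the extremal norm $N_{\infty}$ satisfies
\[
N\le N_{\infty}\le(1+C\kappa\varepsilon^{\alpha/2})N.
\]

\item[(c)] If $\setA$ is rational, it has a computable extremal norm.
If, in addition, $\rho(A_{u})=\rho(\setA)^{|u|}$ for some nonempty word
$u$, it has a computable Barabanov norm.
\end{enumerate}
\end{theorem}

Let us apply these results to the max-relaxation procedure. Starting
from the Euclidean norm $N^{(0)}$, it builds the norms
\[
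N^{(n+1)}(x)=\max\Bigl\{N^{(n)}(x),\
\frac{2}{\rho^{-}_{n}+\rho^{+}_{n}}\max_{i}N^{(n)}(A_{i}x)\Bigr\},
\]
where $\rho^{-}_{n}$ and $\rho^{+}_{n}$ are the least and the greatest
values of $\max_{i}N^{(n)}(A_{i}x)/N^{(n)}(x)$. By \cite{Koz10}, for
irreducible $\setA$ we have $\rho^{-}_{n}\le\rho(\setA)\le\rho^{+}_{n}$
and $\rho^{+}_{n}-\rho^{-}_{n}\to0$, and the norms
$N^{\circ}_{n}=N^{(n)}/N^{(n)}(e_{1})$ converge, uniformly on bounded
sets, to a Barabanov norm $N^{*}$.

\begin{corollary}\label{C-MR}
For the pair in \textup{(iii)}, the errors
$\max_{|x|=1}|N^{\circ}_{n}(x)-N^{*}(x)|$ are not bounded by any
computable sequence tending to zero. In particular, they are not
bounded by $\varphi(\rho^{+}_{n}-\rho^{-}_{n})$ for any computable
function $\varphi$ with $\varphi(0)=0$. For every irreducible set of
limit rank one, the distance from $N^{\circ}_{n}$ to the set of
extremal norms is $O((\rho^{+}_{n}-\rho^{-}_{n})^{\alpha/2})$.
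\end{corollary}

\begin{proof}
For a rational set, $N^{\circ}_{n}$ and $\rho^{\pm}_{n}$ are computable
uniformly in $n$. So a computable error bound would make $N^{*}$
computable. The last statement follows from
Theorem~\ref{T-rankone}(b) with
$\varepsilon=(\rho^{+}_{n}-\rho^{-}_{n})/\rho(\setA)$, because the
convergent norms $N^{\circ}_{n}$ are uniformly equivalent to the
Euclidean norm.
\end{proof}

Thus the first problem of \cite{Koz10} has a negative answer in
general. The argument applies equally to any other computable procedure
converging to an extremal norm.

\section{Proof of Main Theorem}\label{S-proof}

Put $E=\R^{k}$. Let $\setB$ be a nonempty, possibly infinite, set of
rational $k\times k$ matrices. Assume that for some norm $\nu$ in $E$
and some integer $\kappa$
\begin{equation}\label{E-B}
\|B\|_{\nu}\le1\quad(B\in\setB),\qquad |x|\le\nu(x)\le\kappa|x|.
\end{equation}
The second condition can always be met by rescaling $\nu$. We shall
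construct an irreducible pair $\setA=\{A_{1},A_{2}\}$, of size bounded
in terms of $k$ and with $\rho(\setA)=\rho(A_{1})=1$, for which the
following assertions hold.
\begin{description}
\item[A1] \emph{If $\nu'$ is the restriction to $E$ of an extremal
norm, then $\|\Pi\|_{\nu'}\le1$ for every projection $\Pi=\Pi^{2}$ in
the closure of $\setB$.}

\item[A2] \emph{Two Barabanov norms that coincide on $E$ are equal.}

\item[A3] \emph{The limit rank equals $k$.}

\item[A4] \emph{If $\setB$ is recursively enumerable, then the matrices
are rational, and they can be found algorithmically from $\kappa$ and a
program enumerating $\setB$.}
\end{description}

In Sections~\ref{S-univ} and \ref{S-noncomp} we deduce Main Theorem
from these assertions. The pair is built in
Sections~\ref{S-test}--\ref{S-pair}, according to the following plan. A
word will describe a matrix $B$ together with a certificate that
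$B\in\setB$. The certificate is examined in an auxiliary space, where
all vectors decay exponentially. A correct certificate therefore moves
a vector $x\in E$ only very slightly towards $Bx$. But vectors in $E$
do not decay meanwhile, so the move can be repeated indefinitely, and
every extremal norm has to respect the result. A false certificate
produces a contraction that outweighs the move.

The amplification of a very weak test by repetition is an idea from the
theory of probabilistic automata, due to Freivalds \cite{Fre} and to
Condon and Lipton \cite{CL}. Statement (iv) is analogous to the
non-approximability of acceptance probabilities obtained in that way.

\subsection{Proof of statements (i) and (ii)}\label{S-univ}

The next lemma is elementary. Its Euclidean case is essentially
contained in \cite{Mor12}.

\begin{lemma}\label{L-rigid}
Let $\nu$ and $\nu'$ be norms in $E$. If $\|\Pi\|_{\nu'}\le1$ for every
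projection $\Pi$ with $\|\Pi\|_{\nu}\le1$, then $\nu'$ is proportional
to $\nu$.
\end{lemma}

\begin{proof}
Let both norms be differentiable at $x\ne0$, and put
$u=\nabla\nu(x)/\nu(x)$. Then $\langle u,x\rangle=1$ and
$|\langle u,y\rangle|\nu(x)\le\nu(y)$ for all $y$. So $\Pi=xu^{T}$ is a
projection with $\|\Pi\|_{\nu}\le1$. By hypothesis
$\langle u,y\rangle\nu'(x)\le\nu'(y)$, with equality at $y=x$. Hence
$\nabla\nu'(x)/\nu'(x)=u$. Thus the locally Lipschitz function
$\ln(\nu'/\nu)$ has zero gradient almost everywhere on the connected
set $E\setminus\{0\}$, and is constant.
\end{proof}

Given $\nu$, let $\setB$ consist of all rational matrices with
$\|B\|_{\nu}<1$. Its closure is the set $\{B:\|B\|_{\nu}\le1\}$. By
\textbf{A1} and Lemma~\ref{L-rigid}, every extremal norm of $\setA$ is
proportional to $\nu$ on $E$. A Barabanov norm exists by
Theorem~\ref{T-Bar}, and it is unique by \textbf{A2}. This proves (i).

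If $\nu$ is proportional to a computable norm, then $\|B\|_{\nu}$ can
be computed from $B$ with any accuracy. So $\setB$ is recursively
enumerable, and the pair is rational by \textbf{A4}. The converse part
of (ii) follows from the next lemma, which is a standard compactness
argument.

\begin{lemma}\label{L-unique}
Let $\setA$ be an irreducible rational set with $\rho(\setA)=1$ and a
unique Barabanov norm $N$, normalized by $N(e_{1})=1$. Then $N$ is
computable.
\end{lemma}

\begin{proof}
Fix an integer $c$ such that $N(x)\le c|x|$ and $|A_{i}|\le c$. For
$j\ge1$ consider the finitely many seminorms
$p(x)=\max_{u\in U}|\langle u,x\rangle|$, where $U$ is a nonempty set
of points of the lattice $(jm)^{-1}\mathbb{Z}^{m}$ with $|u|\le c+1$.
Let $\mathscr{P}_{j}$ consist of those for which
\[
|p(e_{1})-1|\le\frac1j,\qquad
\bigl|p(x)-\max_{i}p(A_{i}x)\bigr|\le\frac{c+1}{j}|x|\quad
\text{for all }x.
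\]
These conditions are decidable by Tarski's theorem. Rounding the points
of the dual unit ball of $N$ to the lattice gives a seminorm with
$|p(x)-N(x)|\le|x|/j$, and this seminorm belongs to $\mathscr{P}_{j}$.

All the seminorms considered have Lipschitz constant at most $c+1$. Any
limit of elements of $\mathscr{P}_{j}$, $j\to\infty$, satisfies
\eqref{E-Bar} and equals one at $e_{1}$. Its kernel is a proper
invariant subspace, so the limit is a norm, and hence is $N$. By the
Arzel\`a--Ascoli theorem, the diameter of $\mathscr{P}_{j}$ in the
uniform metric on the Euclidean ball tends to zero. To approximate $N$,
compute these diameters until both the diameter and $1/j$ are small
enough, and take any element of $\mathscr{P}_{j}$.
\end{proof}

\subsection{Proof of statements (iii) and (iv)}\label{S-noncomp}

Fix two disjoint recursively enumerable sets $S_{+}$ and $S_{-}$ of
positive integers that are \emph{recursively inseparable}: no decidable
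set contains $S_{+}$ and is disjoint from $S_{-}$. Kleene's example is
given by the numbers of the programs that halt with output $0$ and with
output $1$.

Choose computable sequences of rational unit vectors $x_{n}\ne y_{n}$
in $\R^{2}$ whose polar angles lie in $(4^{-n},1.1\cdot4^{-n})$. Put
$c_{n}=\langle x_{n},y_{n}\rangle\in(0,1)$ and
\[
\setB=\{c_{n}^{-1}y_{n}x_{n}^{T}:n\in S_{+}\}\cup
\{c_{n}^{-1}x_{n}y_{n}^{T}:n\in S_{-}\}.
\]
This is a recursively enumerable set of projections. To verify
\eqref{E-B}, consider the norm
\[
\nu(z)=\sup_{u\in U}|\langle u,z\rangle|,\qquad
U=\{x_{n}:n\in S_{+}\}\cup\{y_{n}:n\in S_{-}\}.
\]
If $n\in S_{+}$, then $y_{n}\notin U$, and the point of $U$ nearest to
$y_{n}$ is $x_{n}$. All the vectors lie in the first quadrant, so
$\nu(y_{n})=c_{n}$ and
\[
\nu(c_{n}^{-1}y_{n}x_{n}^{T}z)=|\langle x_{n},z\rangle|\le\nu(z).
\]
The case $n\in S_{-}$ is symmetric.

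Let $\setA$ be the pair corresponding to $\setB$. By \textbf{A3} and
\textbf{A4} it is rational and has limit rank two. Let $N$ be any of
its extremal norms. Applying \textbf{A1} to the vectors $x_{n}$ and
$y_{n}$, we get
\[
\frac{N(y_{n})}{N(x_{n})}\le c_{n}\quad(n\in S_{+}),\qquad
\frac{N(y_{n})}{N(x_{n})}\ge\frac{1}{c_{n}}\quad(n\in S_{-}).
\]
If $N$ were computable, we could find, for every $n$, a rational
approximation of this ratio with error less than $1-c_{n}$. Comparing
it with $1$ would separate $S_{+}$ from $S_{-}$. Hence no extremal norm
is computable.

Suppose now that $V$ is a computable Lyapunov function. Put
\[
\psi(x)=\max\{1-V(x),0\},\qquad
p(u)=\max_{x}|\langle u,x\rangle|\psi(x).
\]
The function $\psi$ is computable, has bounded support and is positive
near the origin. So $p$ is a computable norm. Since
$\psi(x)\le\psi(A_{i}x)$, we have $p(A_{i}^{T}u)\le p(u)$. The norm
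dual to $p$ is therefore computable and extremal, which is impossible.
This proves (iii).

In (iv) we may assume that $\Lambda$ is an integer. The projections
\[
\Pi_{+}(\xi,\eta)=(0,2\Lambda\xi+\eta),\qquad
\Pi_{-}(\xi,\eta)=(\xi+2\Lambda\eta,0)
\]
do not expand the norms $2\Lambda|\xi|+|\eta|$ and
$|\xi|+2\Lambda|\eta|$, respectively. Let $\setB_{n}=\{0,\Pi_{\pm}\}$
for $n\in S_{\pm}$, and $\setB_{n}=\{0\}$ for all other $n$. These sets
are enumerable uniformly in $n$ and satisfy \eqref{E-B} with
$\kappa=2\Lambda+1$. By \textbf{A4} the corresponding pair can be found
from $n$. By \textbf{A1} its extremal norms satisfy
$N(e_{1})\ge2\Lambda N(e_{2})$ if $n\in S_{+}$, and
$N(e_{2})\ge2\Lambda N(e_{1})$ if $n\in S_{-}$. For a norm $N'$ as in
(iv), the ratio $N'(e_{1})/N'(e_{2})$ is then at least $2$ in the first
case and at most $1/2$ in the second. An algorithm producing $N'$ would
again separate $S_{+}$ from $S_{-}$. This proves (iv).

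It remains to construct the pair with properties
\textbf{A1}--\textbf{A4}.

\subsection{A test for membership in $\setB$}\label{S-test}

Let $\Sigma$ be a finite alphabet. A real function $f$ of words over
$\Sigma$ is \emph{recognizable of order $n$} if
$f(w)=\langle c,M_{w}b\rangle$ for some vectors $b,c\in\R^{n}$ and
$n\times n$ matrices $M_{a}$, $a\in\Sigma$. Constants, the length
$|w|$, and the number $|w|_{a}$ of occurrences of a letter $a$ are
recognizable of order at most two. Sums and products of recognizable
functions are recognizable, by means of direct sums and tensor products
of the data. These operations are effective and preserve rationality.

Our alphabet will contain a letter $a_{0}$, letters $a^{+}_{ij}$ and
$a^{-}_{ij}$ for $1\le i,j\le k$, and some further letters. With
$E_{ij}=e_{i}e_{j}^{T}$, put
\[
H(w)=\sum_{i,j}\bigl(|w|_{a^{+}_{ij}}-|w|_{a^{-}_{ij}}\bigr)E_{ij},
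\qquad q(w)=1+|w|_{a_{0}},\qquad B(w)=\frac{H(w)}{q(w)}.
\]
For any word $v$ and any rational matrix $B$, there is a nonempty word
$u$ in the letters $a_{0},a^{\pm}_{ij}$ with $B(vu)=B$. Indeed, one can
raise $q$ to a common denominator of the entries of $B$ and then adjust
$H$.

\begin{lemma}\label{L-test}
There are an alphabet $\Sigma$ and a recognizable function $D$, whose
size and order are bounded in terms of $k$, such that
\begin{gather}
|D(w)|<1\quad\Longrightarrow\quad B(w)\in\setB,\label{E-sound}\\
\inf\{|w|D(w)^{2}:B(w)=B\}=0\quad\text{for every }B\in\setB.
\label{E-complete}
\end{gather}
If $\setB$ is recursively enumerable, the data of $D$ can be taken
rational and found from a program enumerating $\setB$.
\end{lemma}

\begin{proof}
We use two classical devices: the coding of Diophantine equations by
recognizable functions \cite{SS}, and the storage of an infinite word
in the digits of a real parameter \cite{Rab}.

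Let first $\setB$ be recursively enumerable. Apply the
Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat} to a universal
enumerable set. It gives a polynomial $P(e,\xi,\eta_{1},\ldots,\eta_{t})$
with integer coefficients, depending only on $k$, such that the subset
of $\mathbb{N}^{2k^{2}+1}$ enumerated by the program number $e$ is
\[
\{\xi:\ P(e,\xi,\eta)=0\text{ for some }\eta\in\mathbb{N}^{t}\},
\qquad\mathbb{N}=\{0,1,2,\ldots\}.
\]
Let $\xi(w)$ be the vector of the numbers $|w|_{a_{0}}$ and
$|w|_{a^{\pm}_{ij}}$; it determines $B(w)$. Let $e$ enumerate the
vectors $\xi$ that determine matrices from $\setB$. Add $t$ new letters
and denote by $\eta(w)$ the vector of their numbers of occurrences. The
function
\[
D(w)=P(e,\xi(w),\eta(w))
\]
is recognizable, with order bounded independently of $e$. It takes
integer values, which gives \eqref{E-sound}. Each $B\in\setB$ equals
$B(w)$ for some $w$ with $D(w)=0$, which gives \eqref{E-complete}.

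For an arbitrary $\setB$, add instead one letter $o$. Let
$B_{1},B_{2},\ldots$ be a list of the elements of $\setB$ in which each
occurs infinitely often. Construct inductively an infinite word
\[
\omega=\omega_{1}\omega_{2}\ldots=u_{1}o^{n_{1}}u_{2}o^{n_{2}}\ldots
\]
in which the words $u_{j}$ are nonempty and free of $o$, and the
prefixes $v_{j}=u_{1}o^{n_{1}}\ldots u_{j}$ satisfy $B(v_{j})=B_{j}$
and $n_{j}=|v_{j}|$. Put $s=2|\Sigma|$, and assign to the letters
distinct digits $d_{a}\in\{0,2,\ldots,s-2\}$ with $d_{o}=0$. Define
\[
D(\varnothing)=\theta=\sum_{i\ge1}d_{\omega_{i}}s^{1-i},\qquad
D(wa)=s(D(w)-d_{a}).
\]
The vector $(D(w),1)$ changes linearly when a letter is appended, so
$D$ is recognizable of order two. If $w=\omega_{1}\ldots\omega_{n}$,
then
\begin{equation}\label{E-digits}
D(w)=\sum_{i\ge1}d_{\omega_{n+i}}s^{1-i}
\in[d_{\omega_{n+1}},d_{\omega_{n+1}}+1).
\end{equation}
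Since the digits are even, $|D(wa)|\ge s$ for $a\ne\omega_{n+1}$. The
inequality $|D|\ge s$ persists when further letters are appended,
because $s-d_{a}\ge2$. Hence $|D(w)|<1$ only if $w$ is a prefix of
$\omega$ followed by the letter $o$. In that case $w=v_{j}o^{i}$ and
$B(w)=B_{j}$, so \eqref{E-sound} holds. Finally, \eqref{E-digits} gives
$0\le D(v_{j})\le s^{1-|v_{j}|}$, and \eqref{E-complete} follows.
\end{proof}

Now put
\[
g(w)=q(w)+\kappa|w|D(w)^{2},\qquad Q_{w}=H(w)/g(w).
\]

\begin{corollary}\label{C-Q}
We have $\|Q_{w}\|_{\nu}\le1$ for every word $w$, and the closure of
the set of all matrices $Q_{w}$ contains $\setB$.
\end{corollary}

\begin{proof}
If $|D(w)|<1$, then $\|H(w)\|_{\nu}\le q(w)\le g(w)$ by
\eqref{E-sound}. Otherwise $\|H(w)\|_{\nu}\le\kappa|w|\le g(w)$, since
$\|E_{ij}\|_{\nu}\le\kappa$. The second statement follows from
\eqref{E-complete} and the equality
$Q_{w}=B(w)/(1+\kappa|w|D(w)^{2}/q(w))$.
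\end{proof}

\subsection{An auxiliary matrix set}\label{S-aux}

The entries of $H(w)-g(w)I$ are recognizable. Taking the direct sum of
their representations, we find $b\in\R^{n}$, matrices $M_{a}$, and
$k\times k$ matrices $C_{1},\ldots,C_{n}$ such that
\[
H(w)-g(w)I=\sum_{i=1}^{n}(M_{w}b)_{i}C_{i}.
\]
Here $n$ is bounded in terms of $k$. From these data and a
representation of $g$, choose a rational $\lambda>0$ so small that
$\lambda|M_{a}|\le1/2$ for all $a$ and
\[
h_{w}:=\lambda^{|w|+1}g(w)\in(0,1]\quad\text{for all }w.
\]
Let $Y=\R^{n}\otimes E$. Define operators $J:E\to Y$, $W_{a}:Y\to Y$
and $\Gamma:Y\to E$ by
\[
Jx=b\otimes x,\qquad W_{a}=\lambda M_{a}\otimes I,\qquad
\Gamma(e_{i}\otimes x)=\lambda C_{i}x.
\]
Then $|W_{a}|\le1/2$ and
\begin{equation}\label{E-F}
F_{w}:=I+\Gamma W_{w}J=(1-h_{w})I+h_{w}Q_{w}.
\end{equation}
By Corollary~\ref{C-Q}, $\|F_{w}\|_{\nu}\le1$ for every $w$.

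On the space $X=E\oplus Y$ consider the operators
\[
G_{a}(x,y)=(x,W_{a}y),\quad a\in\Sigma,\qquad
R(x,y)=\bigl(x+\Gamma y,\ J(x+\Gamma y)\bigr).
\]
Fix an integer $\beta\ge\max\{1,|J|,|\Gamma|\}$ and put
$\delta=1/(8\kappa\beta^{2})$. Let $Z_{1}=\delta e_{1}e_{1}^{T}$, and
let $Z_{2}$ be $\delta$ times a cyclic permutation of the basis of $X$.
Define
\[
\setG=\{G_{a}:a\in\Sigma\}\cup\{R,Z_{1},Z_{2}\}.
\]

\begin{lemma}\label{L-N0}
The set $\setG$ is irreducible and $\rho(\setG)=1$. It has an extremal
norm $N_{0}$ in which $Z_{1}$ and $Z_{2}$ have norms at most $1/2$.
\end{lemma}

\begin{proof}
The matrices $Z_{1}$ and $Z_{2}$ generate the full matrix algebra, so
$\setG$ is irreducible. Put
\[
N_{0}(x,y)=\max\Bigl\{\sup_{w}\nu(x+\Gamma W_{w}y),\ |y|/\beta\Bigr\},
\]
where the empty word is allowed. The supremum is at least $\nu(x)$,
because $W_{w}\to0$ as $|w|\to\infty$. Hence
\[
|z|/(2\beta)\le N_{0}(z)\le2\kappa\beta|z|,\qquad z\in X.
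\]
So $N_{0}$ is a norm, and
$\|Z_{i}\|_{N_{0}}\le4\kappa\beta^{2}\delta=1/2$. The inequality
$N_{0}(G_{a}z)\le N_{0}(z)$ is immediate. For $x'=x+\Gamma y$,
\eqref{E-F} gives
\[
N_{0}(R(x,y))=\max\Bigl\{\sup_{w}\nu(F_{w}x'),\ |Jx'|/\beta\Bigr\}
\le\nu(x')\le N_{0}(x,y).
\]
Thus $\rho(\setG)\le1$. Equality holds because $G_{a}$ is the identity
on $E$.
\end{proof}

\subsection{Norms and limit products of the auxiliary set}

\begin{lemma}\label{L-A1}
Assertion \textbf{A1} holds for the set $\setG$.
\end{lemma}

\begin{proof}
Let $N$ be extremal and $\nu'(x)=N(x,0)$. For any word $w$ over
$\Sigma$ and any $a\in\Sigma$,
\[
\lim_{j\to\infty}G_{a}^{j}RG_{w}R(x,0)=(F_{w}x,0).
\]
Therefore $\|F_{w}\|_{\nu'}\le1$. By \eqref{E-F}, for $t\ge0$ we get
\[
\bigl\|e^{t(Q_{w}-I)}\bigr\|_{\nu'}=
e^{-t/h_{w}}\bigl\|e^{tF_{w}/h_{w}}\bigr\|_{\nu'}\le1.
\]
The left-hand side does not involve the small number $h_{w}$. By
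Corollary~\ref{C-Q} and continuity, $\|e^{t(\Pi-I)}\|_{\nu'}\le1$ for
every $\Pi$ in the closure of $\setB$. If $\Pi$ is a projection, then
$e^{t(\Pi-I)}=\Pi+e^{-t}(I-\Pi)$, and it remains to let $t\to\infty$.
\end{proof}

In the next proof we follow trajectories along which the ratio of two
norms is maximal, as in \cite[proof of Theorem~1.5]{Mor10}.

\begin{lemma}\label{L-A2}
Assertion \textbf{A2} holds for the set $\setG$.
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be Barabanov norms that coincide on $E$. Since
$R(x,0)=(x,Jx)$ and $G_{a}^{j}(x,Jx)\to(x,0)$, each extremal norm takes
the same value at $(x,Jx)$ and at $(x,0)$. So $N$ and $N'$ coincide on
the range of $R$ as well.

Suppose that $\mu=\max_{z\ne0}N(z)/N'(z)>1$. The set
\[
\Omega=\{z:\ N(z)=\mu,\ N'(z)=1\}
\]
is nonempty and compact, and it meets neither $E$ nor the range of $R$.
Given $z\in\Omega$, choose $G\in\setG$ with $N(Gz)=\mu$. Then
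$1\ge N'(Gz)\ge N(Gz)/\mu=1$, so $Gz\in\Omega$. Hence some infinite
trajectory of $\setG$ stays in $\Omega$.

This trajectory never uses $R$. It uses $Z_{1}$ and $Z_{2}$ only
finitely often, since otherwise it would tend to zero by
Lemma~\ref{L-N0}. So from some moment on it uses only the matrices
$G_{a}$, and it converges to a point of $E$. This is impossible, as
$\Omega$ is closed. Thus $N\le N'$, and by symmetry $N=N'$.
\end{proof}

\begin{lemma}\label{L-A3}
The distance from a product of matrices of $\setG$ to the set of
matrices of rank at most $k$ tends to zero as the length of the product
grows.
\end{lemma}

\begin{proof}
All products are bounded. A product containing $R$ has rank at most
$k$. Any other product of length at least $j(j+1)$ contains either $j$
factors from $\{Z_{1},Z_{2}\}$ or $j$ consecutive factors of the form
$G_{a}$. In the first case its norm is $O(2^{-j})$. In the second case
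the product of these consecutive factors differs by at most $2^{-j}$
from the coordinate projection onto $E$.
\end{proof}

\subsection{Transition to a pair of matrices}\label{S-pair}

We use a block construction of the kind employed in \cite{BT}. Number
the elements of $\setG$ as $G_{1},\ldots,G_{\ell}$, so that $G_{1}$ is
one of the $G_{a}$ and $G_{\ell}=Z_{2}$. On $X^{\ell}$ define
\begin{align*}
A_{1}(z_{1},\ldots,z_{\ell})&=
(G_{1}z_{1}+\dots+G_{\ell}z_{\ell},0,\ldots,0),\\
A_{2}(z_{1},\ldots,z_{\ell})&=(0,z_{1},\ldots,z_{\ell-1}).
\end{align*}
Identify $X$ with the first summand. Then $A_{2}^{\ell}=0$, the range
of $A_{1}$ is $X$, and
\begin{equation}\label{E-code}
A_{1}A_{2}^{j-1}z=G_{j}z,\qquad z\in X,\quad1\le j\le\ell.
\end{equation}
The size of $\setA=\{A_{1},A_{2}\}$ is bounded in terms of $k$. Neither
matrix expands the norm $\sum_{j}N_{0}(z_{j})$, and $A_{1}$ is the
identity on $E$. So $\rho(\setA)=\rho(A_{1})=1$.

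Let a subspace invariant under $\setA$ contain a vector $z\ne0$. A
suitable power of $A_{2}$ moves the first nonzero component of $z$ to
the last place. Since $G_{\ell}$ is invertible, $A_{1}$ then gives a
nonzero vector of $X$. By \eqref{E-code} and the irreducibility of
$\setG$, the subspace contains $X$. It therefore contains all the
spaces $A_{2}^{j}X$, and $\setA$ is irreducible.

By \eqref{E-code}, an extremal norm of $\setA$ restricts to an extremal
norm of $\setG$. So \textbf{A1} follows from Lemma~\ref{L-A1}.

Let $N$ be a Barabanov norm of $\setA$. Every $z\ne0$ starts an
infinite trajectory on which $N$ is constant. As $A_{2}^{\ell}=0$, this
trajectory uses $A_{1}$ within its first $\ell$ steps. Hence
\[
N(z)=\max_{1\le j\le\ell}N(A_{1}A_{2}^{j-1}z).
\]
So $N$ is determined by its restriction to $X$, and by \eqref{E-code}
this restriction is a Barabanov norm of $\setG$. Now \textbf{A2}
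follows from Lemma~\ref{L-A2}.

A long nonzero product of $A_{1}$ and $A_{2}$ has the form
\[
A_{2}^{i}\,(A_{1}A_{2}^{j_{t}-1})\cdots(A_{1}A_{2}^{j_{1}-1})\,
A_{1}A_{2}^{i'}
=A_{2}^{i}\,G_{j_{t}}\cdots G_{j_{1}}\,A_{1}A_{2}^{i'}
\]
with large $t$. By Lemma~\ref{L-A3} the limit rank is at most $k$. It
is at least $k$ because the powers of $A_{1}$ are the identity on $E$.
This gives \textbf{A3}.

Finally, the matrices were obtained from $\kappa$ and the data of $D$
by effective operations that preserve rationality. The norm $\nu$ was
used only in the proofs. So \textbf{A4} follows from
Lemma~\ref{L-test}, and the proof of Main Theorem is complete. \qed

\section{Matrix sets of limit rank one}\label{S-rankone}

To prove Theorem~\ref{T-rankone} we show that any trajectory, however
long, can be replaced by a short one with almost the same endpoint, up
to a factor of modulus at most one. A piece of a trajectory lying
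between two occurrences of the same long subword can be removed with a
small error. Repeated subwords were used in \cite{BQ,Mor10b} to
approximate optimal growth rates by periodic orbits. There one
repetition is enough. Here many pieces must be removed, and the
difficulty is to control the sum of the errors.

\subsection{Routes through a word}

Fix $\vartheta\in(0,1)$ and a word $w=w_{1}\ldots w_{L}$ in an alphabet
of $r$ letters. For $0\le s<t\le L$, let $n(s,t)$ be the length of the
longest common suffix of $w_{1}\ldots w_{s}$ and $w_{1}\ldots w_{t}$. A
\emph{route} is a way to pass from position $0$ to position $L$ by
moves of two kinds. A \emph{step} leads from $t$ to $t+1$. A
\emph{jump} leads from $s$ to any $t>s$, and its \emph{cost} is
$\vartheta^{n(s,t)}$.

Put $a=\ln(1/\vartheta)$ and fix an integer $P\ge2+2a^{-1}\ln r$.

\begin{lemma}\label{L-route}
Let $n\ge1$ and $M=2^{P}n$. Every word has a route with at most
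$(2M+2)\vartheta^{-M}$ steps in which the total cost of the jumps is at
most $10\vartheta^{n}$.
\end{lemma}

\begin{proof}
Put $h=\vartheta^{M}$ and give each step the cost $\eta=h/(2M+2)$. Let
$f(t)$ be the least total cost of reaching $t$ from $0$. Then $f(0)=0$
and
\begin{equation}\label{E-f}
f(t+1)\le f(t)+\eta,\qquad
f(t)\le f(s)+\vartheta^{n(s,t)}\quad(s<t).
\end{equation}
In particular $f(L)\le1$, so a cheapest route has at most $1/\eta$
steps. Put $K=\lfloor f(L)/h\rfloor$. Since $h\le\vartheta^{n}$, it
suffices to prove that $Kh\le9\vartheta^{n}$. We may assume that
$K\ge1$.

For $1\le i\le K$, let $\tau_{i}$ be the first position at which
$f\ge ih$. The first inequality in \eqref{E-f} shows that $\tau_{i}>M$
and
\begin{equation}\label{E-window}
ih-M\eta\le f(t)<ih+\eta\qquad\text{for }\tau_{i}-M\le t\le\tau_{i}.
\end{equation}
As $(M+1)\eta=h/2$, the intervals $[\tau_{i}-M,\tau_{i}]$ are disjoint
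and follow one another in increasing order. Let $u_{i}$ be the subword
of length $M$ that ends at $\tau_{i}$.

Suppose that a word of length $l$ occurs in both $u_{i}$ and $u_{j}$,
where $i<j$, and that these occurrences end at $s<t$. By
\eqref{E-window} and \eqref{E-f},
\[
(j-i)h/2\le(j-i)h-h/2\le f(t)-f(s)\le\vartheta^{l}.
\]
Thus
\begin{equation}\label{E-close}
|i-j|\le2\vartheta^{l}/h\quad
\text{if $u_{i}$ and $u_{j}$ have a common subword of length $l$.}
\end{equation}

We now use the Shannon entropy $\mathsf{H}$, with natural logarithms;
see \cite{CT}. For $l=n,2n,4n,\ldots,M$ define a random word $U_{l}$ as
follows. Choose an index $i\in\{1,\ldots,K\}$ uniformly, cut $u_{i}$
into consecutive blocks of length $l$, and choose one block uniformly.
Put $\mathsf{H}_{l}=\mathsf{H}(U_{l})$.

For $l<M$, let $U'$ and $U''$ be the two halves of $U_{2l}$. The
distribution of $U_{l}$ is the mean of their distributions. By the
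concavity of entropy,
\begin{equation}\label{E-entropy}
\mathsf{H}_{2l}=\mathsf{H}(U')+\mathsf{H}(U'')-\mathsf{I}(U';U'')
\le2\mathsf{H}_{l}-\mathsf{I}(U';U''),
\end{equation}
where $\mathsf{I}$ is the mutual information.

Let $\mathscr{E}$ be the set of pairs of words of length $l$ that both
occur in one and the same $u_{j}$. The pair $(U',U'')$ always belongs
to $\mathscr{E}$. Suppose instead that the halves are taken from two
independent samples, with indices $i'$ and $i''$. By \eqref{E-close},
they can form a pair from $\mathscr{E}$ only if
$|i'-i''|\le4\vartheta^{l}/h$. The probability of this is at most
\[
\frac{8\vartheta^{l}/h+1}{K}\le\frac{9\vartheta^{l}}{Kh}=e^{b-al},
\qquad\text{where }b=\ln\frac{9}{Kh}>0.
\]
Mutual information is the relative entropy of the joint distribution
with respect to the product of its marginals. The joint distribution is
concentrated on $\mathscr{E}$, so Jensen's inequality gives
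$\mathsf{I}(U';U'')\ge al-b$. Then by \eqref{E-entropy}
\[
\frac{\mathsf{H}_{2l}}{2l}\le\frac{\mathsf{H}_{l}}{l}-\frac a2
+\frac{b}{2l}.
\]
Add these $P$ inequalities and use $\mathsf{H}_{n}\le n\ln r$. We
obtain
\[
0\le\frac{\mathsf{H}_{M}}{M}\le\ln r-\frac{Pa}{2}+\frac bn
\le-a+\frac bn.
\]
Hence $b\ge an$, that is, $Kh\le9\vartheta^{n}$.
\end{proof}

\subsection{Shortening of trajectories}

\begin{lemma}\label{L-short}
Let the matrices of a finite set $\setA$ be nonexpanding in a norm
$\|\cdot\|$, and let $\rho(\wedge^{2}\setA)<\vartheta^{2}<1$. Put
$\alpha=2^{-P-1}$. There is a constant $C$ with the following property.
For every vector $x$, word $w$ and number $T\ge1$, there are a word $v$
with $|v|\le T$ and a number $c\in[-1,1]$ such that
\[
|A_{w}x-cA_{v}x|\le CT^{-\alpha}|x|.
\]
\end{lemma}

\begin{proof}
Let $|x|=1$ and $x_{t}=A_{w_{1}\ldots w_{t}}x$. The constants
$C_{1},C_{2},\ldots$ below do not depend on $x$, $w$ or $T$. For $s<t$,
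the vectors $x_{s}$ and $x_{t}$ are the images of two bounded vectors
under one product of length $n(s,t)$. Therefore
\[
|x_{s}\wedge x_{t}|\le C_{1}\vartheta^{2n(s,t)}.
\]
Let $d=\|x_{t}-c_{0}x_{s}\|$ be the distance from $x_{t}$ to
$\R x_{s}$. Since $d\le\|x_{t}\|\le\|x_{s}\|$, we have
\[
d^{2}\le d\|x_{s}\|\le C_{2}|x_{s}\wedge x_{t}|,\qquad
(|c_{0}|-1)\|x_{s}\|\le d.
\]
So the point $c_{st}$ of $[-1,1]$ nearest to $c_{0}$ satisfies
\begin{equation}\label{E-jump}
\|x_{t}-c_{st}x_{s}\|\le2d\le C_{3}\vartheta^{n(s,t)}.
\end{equation}

Follow the route from Lemma~\ref{L-route}, keeping an approximation
$cA_{v}x$ of the current vector $x_{t}$. Initially $c=1$ and $v$ is
empty. At a step from $t$ to $t+1$, append $w_{t+1}$ to $v$; the error
in the norm $\|\cdot\|$ does not grow. At a jump from $s$ to $t$,
multiply $c$ by $c_{st}$; by \eqref{E-jump} the error grows by at most
$C_{3}\vartheta^{n(s,t)}$. At the end of the route
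\[
\|A_{w}x-cA_{v}x\|\le10C_{3}\vartheta^{n},\qquad
|v|\le(2M+2)\vartheta^{-M}\le C_{4}\vartheta^{-2M}
=C_{4}\vartheta^{-n/\alpha}.
\]
It remains to take the largest $n\ge1$ with
$C_{4}\vartheta^{-n/\alpha}\le T$. If there is none, then $T$ is
bounded and the choice $c=0$ suffices.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{T-rankone}}

Divide the matrices by $\rho(\setA)$. By Theorem~\ref{T-Bar} and
\eqref{E-gap}, Lemma~\ref{L-short} applies. It gives
$p(A_{w}x)\le p_{T}(x)+CT^{-\alpha}|x|$ for all $w$, which is (a).

For (b), apply (a) to $p=N/\kappa$ and
$T=\varepsilon^{-1/2}$. Then
\[
N_{\infty}\le\bigl((1+\varepsilon)^{T}+C\kappa T^{-\alpha}\bigr)N
\le\bigl(1+2\varepsilon^{1/2}+C\kappa\varepsilon^{\alpha/2}\bigr)N,
\]
and it suffices to replace $C$ by $C+2$.

In (c), the normalized matrices have computable entries by
\eqref{E-BW}. So by (a) the seminorm $p_{\infty}$ is computable
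whenever $p$ is. The choice $p(x)=|x|$ gives a computable extremal
norm.

Suppose also that $\rho(A_{u})=1$ for a nonempty word $u$. Since
$\rho(\wedge^{2}A_{u})<1$, the matrix $A_{u}$ has only one eigenvalue
of modulus one, and this eigenvalue is $\pm1$. Let $y$ be a
corresponding left eigenvector with algebraic coordinates, and put
$p(x)=|\langle y,x\rangle|$. Then $p(x)=p(A_{u}x)$, so the empty word
may be omitted from the definition of $p_{\infty}$. Hence
$p_{\infty}(x)=\max_{i}p_{\infty}(A_{i}x)$. The kernel of $p_{\infty}$
is a proper invariant subspace, so $p_{\infty}$ is a computable
Barabanov norm. \qed

\begin{corollary}\label{C-plane}
Every irreducible finite set of rational $2\times2$ matrices has a
computable extremal norm.
\end{corollary}

\begin{proof}
Normalize the set as above and fix an extremal norm. The matrices
$A_{i}$ with $|\det A_{i}|=1$ map its unit ball onto itself. Let
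$\mathsf{G}$ be the closed group they generate. If $\mathsf{G}$ is
infinite, it contains a conjugate of $SO(2)$. The square of the
extremal norm is then the only $\mathsf{G}$-invariant quadratic form,
up to a factor, and it is found from linear equations with rational
coefficients.

If $\mathsf{G}$ is finite, then Lemma~\ref{L-short} applies to the set
$\setA'=\{GA_{i}:G\in\mathsf{G},\ |\det A_{i}|<1\}$. Hence the extremal
norm $\sup_{w}|A_{w}x|=\max_{G\in\mathsf{G}}\sup_{v}|A'_{v}Gx|$ is
computable.
\end{proof}

\section{Concluding remarks}\label{S-rem}

For rational matrices one can always find a norm with
$\max_{i}\|A_{i}\|\le\rho(\setA)+\varepsilon$. Main Theorem shows that,
for an irreducible set in general, no computable bound tending to zero
with $\varepsilon$ controls the approach of such norms to a fixed
extremal one. The pairs that exhibit this are singular and large, and
several questions remain.

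In the real version of statement (i), the functions $1$, $q$, $|w|$,
$D$, $D^{2}$, $|w|D$, $|w|D^{2}$ and the entries of $H$ give a
representation of order $k^{2}+7$. So the size $k(k^{2}+8)(2k^{2}+5)$
suffices, which is $312$ for planar sections. In the rational version
the size depends on a universal Diophantine equation, and we have not
tried to reduce it.

\begin{problem}
Find the least dimension in which an irreducible finite set of rational
matrices can have no computable extremal norm. By
Corollary~\ref{C-plane} it is at least three.
\end{problem}

For extremal norms, the boundary between limit ranks one and two is
exact. For Barabanov norms we have shown it to be exact only among the
sets whose joint spectral radius is attained on a finite product.

\begin{problem}
Does every irreducible finite set of positive rational matrices have a
computable Barabanov norm?
\end{problem}

Our pairs are special. They do not contradict the numerical evidence in
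\cite{GP,Prot22} that the Barabanov norms of typical sets are simple.
Theorem~\ref{T-rankone} covers an open class of matrix sets, but this
class is not dense, since an optimal product can have a pair of nonreal
leading eigenvalues in a stable way.

\begin{problem}
Does the estimate of Theorem~\ref{T-rankone}\textup{(a)} hold for
Lebesgue almost every $r$-tuple of $m\times m$ matrices?
\end{problem}

\end{document}
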